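\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gn}{\mathbf{G}_n}
\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\Sum}{{\sf S}}

\title{Sharp bounds for sums along the edges of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label the vertices of an $n$-vertex graph $G$ by distinct elements of an abelian group. How few distinct sums can appear along the edges? Denote the minimum, over all groups and labellings, by $\Sum(G)$. Alon, Benjamini, Zakharov, and Zhukovskii found $\Sum(\Gnd)$ for the random $d$-regular graph up to a polylogarithmic factor. We remove this factor for every degree: with high probability $\Sum(\Gnd)=\Theta(n^{1-2/d})$ for all $3\le d\le n-1$, with absolute implied constants. Moreover, $\Sum(\Gnd)=(1+o(1))n^{1-2/d}$ whenever $d\to\infty$. For $\ln n\ll d\le n/2$ we show that $n-\Sum(\Gnd)$ has order $n\ln n/d$, and that the leading constant is $2$ if also $d=n^{o(1)}$.

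We also prove that every $n$-vertex graph of maximum degree at most $d$, where $d\ge3$, satisfies $\Sum(G)=O(d^2n^{1-2/d})$. For each fixed $d$ this is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and $(H,+)$ an abelian group. An injection $A:V(G)\to H$ assigns the sum $A(u)+A(v)$ to each edge $\{u,v\}$. We write $\Sum_H(G)$ for the least possible number of distinct edge sums, and put
$$
\Sum(G):=\min_H\Sum_H(G).
$$
The group $\Z_n$ shows that $\Sum(G)\le n$ when $G$ has $n$ vertices. By $\Gnd$ we mean the uniform distribution on $d$-regular graphs with vertex set $[n]$. The degree $d=d(n)$ may grow, and $dn$ is always even.

Alon, Angel, Benjamini, and Lubetzky~\cite{AABL} showed that expanders satisfy $\Sum_{\Z}(G)=\Omega(\log n)$, and that some expanders attain this bound. Alon, Benjamini, Zakharov, and Zhukovskii~\cite{ABZZ} discovered that a typical regular graph needs far more sums. Their main theorem says that, for $\Gn\sim\Gnd$, whp\footnote{With high probability: the probability tends to $1$ as $n\to\infty$.}
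\begin{align*}
cn^{1-2/d}&\le\Sum(\Gn)\le n^{1-2/d}\ln^4n&&\text{if }3\le d\le\ln n/\ln\ln n,\\
cn/d&\le n-\Sum(\Gn)\le Cn\ln^2n/d&&\text{if }d\gg\ln^2n.
\end{align*}
Between these ranges it gives $\Sum(\Gn)=n/(\ln n)^{O(1)}$, and it gives $\Sum(\Gn)=\Theta(n)$ once $d=\Omega(\ln^2n)$. They asked for the true asymptotic behaviour of $\Sum(\Gn)$. We find the order of magnitude for every $d$, and the leading constant for every $d\to\infty$.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ with the following property. Let $3\le d=d(n)\le n-1$ and $\Gn\sim\Gnd$. Then whp
\begin{itemize}
\item $cn^{1-2/d}\le\Sum(\Gn)\le Cn^{1-2/d}$;
\item $\Sum(\Gn)=(1+o(1))\,n^{1-2/d}$, if $d\to\infty$;
\item $cn\ln n/d\le n-\Sum(\Gn)\le Cn\ln n/d$, if $\ln n\ll d\le n/2$;
\item $n-\Sum(\Gn)=(2+o(1))\,n\ln n/d$, if $d\gg\ln n$ and $d=n^{o(1)}$.
\end{itemize}
\end{theorem}

Thus the number of sums becomes linear when $d$ is of order $\ln n$: if $d/\ln n\to x\in(0,\infty)$, then $\Sum(\Gn)/n\to e^{-2/x}$ in probability. Versions with explicit error terms are Theorems~\ref{th:lower} and~\ref{th:upper}.

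For bounded $d$, the upper bound does not require the graph to be random. The estimate in~\cite{ABZZ} for an arbitrary graph of maximum degree $d\le\ln n/\ln\ln n$ is $O(d^2n^{1-2/d}(\ln n)^{2+4/d})$. Our second result removes the logarithms from it.

\begin{theorem}\label{th:det}
There is an absolute constant $C$ such that, for all $n\ge1$ and $d\ge3$, there are an integer $t$ with $2^t\le4n$ and a set $U\subseteq\Z_2^t$ with
$$
|U|\le Cd^2n^{1-2/d}
$$
for which the following holds. Every $n$-vertex graph $G$ of maximum degree at most $d$ has an injection $A:V(G)\to\Z_2^t$ whose edge sums all lie in $U$. In particular, $\Sum(G)\le Cd^2n^{1-2/d}$.
\end{theorem}

Consequently, for fixed $d\ge3$, the largest value of $\Sum(G)$ among graphs of maximum degree $d$ is $\Theta(n^{1-2/d})$, and random regular graphs attain it up to a constant factor. This determines the order of magnitude, for fixed $d$, in another problem from~\cite[Section~5]{ABZZ}.

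\paragraph{Proof strategy.}
The lower bound is a union bound over the graphs formed by all pairs of vertices with an allowed sum. As in~\cite{ABZZ}, we count these graphs by counting lattices of relations. For small $d$ we follow their argument. For larger $d$ we first discard the vertices of low degree and the rare sums. What remains can be described using only $n^{1-\Omega(1)}$ group elements, so the choice of the group contributes a negligible factor.

To prove Theorem~\ref{th:det}, we choose the labels one binary coordinate at a time. A theorem of Alon and Capalbo~\cite{AC} covers $G$ twice by $d$ path-like graphs. Each coordinate is made constant on short segments of one of these graphs, and the Beck--Fiala theorem keeps the labels evenly distributed. An edge joining two segments may acquire an unwanted nonzero coordinate, and allowing all possible positions of this coordinate would cost a factor $\log n$. To avoid the loss, we force the sum along such an edge to vanish in additional coordinates. The contributions of all positions then form a convergent series.

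The sharp upper bound comes from a second moment calculation in a fixed pseudorandom Cayley sum-graph of $\Z_n$. Its main step bounds the probability that a random permutation acts like an automorphism at many vertices. The calculation gives only a small probability of success, which we amplify by concentration. A separate matching argument handles $d=n^{\Omega(1)}$.

\paragraph{Related work.}
Alon and Capalbo~\cite{AC2} constructed graphs with $O_d(n^{2-2/d})$ edges that contain all $n$-vertex graphs of maximum degree $d$. Their construction uses expanders of constant degree, which do not exist among abelian Cayley graphs. Balancing the coordinates of an embedding by the Beck--Fiala theorem is an idea of Alon, Dodson, Jackson, McCarty, Nenadov, and Southern~\cite{ADJMNS}. Chen, Hou, and Liu~\cite{CHL} recently combined it with separators at many scales to obtain optimal universal graphs for bounded density. Their graphs must contain a spanning star, so they are far from regular and do not bound $\Sum(G)$. What we add here is the compensation for cut edges, which keeps the host graph translation-invariant.

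Generating popular sums from a small random sample is a device used by Green~\cite{Green} to count sets with small sumset; see also~\cite{Prakash}. Amplifying a weak second moment bound by concentration goes back to Frieze~\cite{Frieze}. According to a remark in~\cite{ABZZ}, the first version of that paper used a second moment argument to get a linear upper bound. The constants in Theorem~\ref{th:main} agree with those known for hosts with independent edges; see~\cite{Zh} on spanning regular subgraphs and~\cite{BJS} on packing random graphs.

\paragraph{Organisation.}
Section~\ref{sc:pre} collects the tools. The lower bounds are proved in Section~\ref{sc:lower}, Theorem~\ref{th:det} in Section~\ref{sc:det}, and the remaining upper bounds in Section~\ref{sc:upper}. Section~\ref{sc:disc} lists what is left open.

\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$ and $[0]=\varnothing$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$. Throughout, $m:=dn/2$, and all implied constants are absolute. In statements about random graphs $n$ is assumed to be large. By passing to subsequences, we may treat different ranges of $d$ separately.

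\section{Preliminaries}\label{sc:pre}

\subsection{Random regular graphs}

Let $\Hn$ be a uniformly random graph on $[n]$ with $m$ edges. If $F$ is a set of at most $\theta\binom n2$ pairs of vertices and $0\le j\le m$, then
\begin{equation}\label{eq:hit}
\Pp\big(|E(\Hn)\cap F|\ge j\big)\le\binom mj\theta^j .
\end{equation}
The following standard comparison transfers such estimates to $\Gn\sim\Gnd$.

\begin{claim}\label{cl:transfer}
For $3\le d\le n-1$ and every family $\mathcal E$ of graphs, $\Pp(\Gn\in\mathcal E)\le d^{3n}\,\Pp(\Hn\in\mathcal E)$.
\end{claim}

\begin{proof}
There are at most $\binom{dn+n}{n}\le(e(d+1))^n\le d^{3n}$ degree sequences with sum $dn$. So it is enough to show that the constant one has the most realisations. Any other sequence has two entries with $d_u>d>d_v$. Classify its realisations by the graph induced outside $\{u,v\}$, the adjacency of $u$ and $v$, their common neighbourhood, and the set $X$ of other vertices adjacent to exactly one of them. A nonempty class has $\binom{|X|}{a}$ members, where $2a-|X|=d_u-d_v\ge2$. If $(d_u,d_v)$ is replaced by $(d_u-1,d_v+1)$, the corresponding class has $\binom{|X|}{a-1}\ge\binom{|X|}{a}$ members. Finitely many such steps lead to the constant sequence.
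\end{proof}

\begin{theorem}\label{th:known}
Let $\Gn\sim\Gnd$.
\begin{enumerate}
\item If $3\le d\le\ln n$, then whp $\Gn$ is connected and has diameter $O(\ln n)$ {\rm(\cite{BF,BFSU}; see \cite[Theorem~2.2]{ABZZ})}.
\item If $\ln n\ll d\le n/2$, then $\Gn$ can be coupled with the binomial random graph $\mathcal G(n,1.1d/n)$ so that whp it is a subgraph of the latter {\rm(\cite[Theorem~1.1]{BIM}; see also~\cite{GIM})}.
\end{enumerate}
\end{theorem}

In the \emph{pairing model} there are $d$ points over each of $n$ vertices. A uniformly random perfect matching of the $dn$ points projects to a multigraph, whose law conditioned on being simple is $\Gnd$. A \emph{switching} replaces two pairs by two other pairs on the same four points.

\begin{theorem}\label{th:pairing}
The following hold in the pairing model.
\begin{enumerate}
\item If $d=o(n^{1/3})$, the multigraph is simple with probability $e^{-O(d^2)}$ {\rm\cite{McKay}}.
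\item If a random variable $X$ changes by at most $2$ under every switching, then, for $s>0$, $\Pp(|X-\E X|\ge s)\le2\exp(-s^2/(4dn))$ {\rm\cite[Theorem~2.19]{Wormald}}.
\end{enumerate}
\end{theorem}

We also use the Kahn--Lov\'asz bound (see~\cite{AF}): a graph with positive degrees $\Delta_1,\Delta_2,\ldots$ has at most $\prod_i(\Delta_i!)^{1/(2\Delta_i)}$ perfect matchings.

\subsection{Lattices}

The \emph{$\ell$-pattern} of a tuple $(g_1,\ldots,g_r)$ in an abelian group is the set
$$
\Big\{f\in\Z^r:\ \|f\|_1\le\ell,\ \sum_if_ig_i=0\Big\}.
$$
The next claim is a form of~\cite[Claim~3.3]{ABZZ}, and it is proved in the same way.

\begin{claim}\label{cl:patterns}
The $r$-tuples in all abelian groups have at most $(2r+1)^{\ell r(1+\log\ell)}$ different $\ell$-patterns.
\end{claim}

\begin{proof}
A pattern $P$ consists of all vectors of norm at most $\ell$ in the lattice that it generates, so this lattice determines $P$. Take a maximal linearly independent subset of $P$. It generates a sublattice of covolume at most $\ell^r$, by Hadamard's inequality. Every sublattice of $\Z^r$ has covolume at least $1$ in its real span. Hence our sublattice has index at most $\ell^r$ in the lattice generated by $P$. Adding a vector of $P$ outside the current sublattice at least halves the index. So at most $r(1+\log\ell)$ vectors of $P$ generate the whole lattice. Each has at most $(2r+1)^\ell$ possible values, and shorter lists can be padded with zeros.
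\end{proof}

\subsection{Decomposition and discrepancy}

\begin{theorem}[Alon and Capalbo~\cite{AC}]\label{th:AC}
Let $d\ge3$ and let $G$ be an $n$-vertex graph of maximum degree at most $d$. There are spanning subgraphs $G_1,\ldots,G_d$ and bijections $\pi_1,\ldots,\pi_d:V(G)\to[n]$ such that each edge of $G$ lies in exactly two of the subgraphs, and $|\pi_a(u)-\pi_a(v)|\le7$ whenever $\{u,v\}\in E(G_a)$.
\end{theorem}

In the form quoted in~\cite[Section~4.1]{ABZZ}, this result gives a homomorphism from each $G_a$ to a path with loops, with fibres of size at most $4$. Listing the vertices fibre by fibre gives $\pi_a$.

\begin{theorem}[{Beck and Fiala~\cite{BeckFiala}; see~\cite[Lemma~4.1]{ADJMNS}}]\label{th:BF}
If $z_1,\ldots,z_r$ are real vectors with $\|z_i\|_1\le s$, then some $I\subseteq[r]$ satisfies $\big\|\sum_{i\in I}z_i-\frac12\sum_{i\in[r]}z_i\big\|_\infty\le s$.
\end{theorem}

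\section{Lower bound}\label{sc:lower}

\begin{theorem}\label{th:lower}
Let $3\le d\le n-1$, and put
$$
\xi:=\begin{cases}\ln d,&d\le(\ln n)^{0.8},\\[2pt]
\sqrt{\ln n\,\big(\ln d+(\ln n)/d\big)},&d>(\ln n)^{0.8}.\end{cases}
$$
Then whp $\Sum(\Gn)\ge n^{1-2/d}e^{-402\xi/d}$.
\end{theorem}

\begin{proof}[Proof of the lower bounds on $\Sum(\Gn)$ in Theorem~\ref{th:main}]
If $d>(\ln n)^{0.8}$, then $\ln n<d^{5/4}$, so $\xi\le d^{5/8}\sqrt{\ln d}+d^{3/4}$. Thus, in both ranges, $\xi/d$ is bounded and tends to $0$ when $d\to\infty$. This gives the first two items. For the other two, Theorem~\ref{th:lower} implies $n-\Sum(\Gn)\le n(2\ln n+402\xi)/d$. When $d\gg\ln n$ we have $\xi\le2\ln n$, and $\xi=o(\ln n)$ if in addition $d=n^{o(1)}$.
\end{proof}

\subsection{Reduction}

Let $1\le k\le n$. Given an injection $A$ from $[n]$ to an abelian group and a set $U$ of at most $k$ group elements, join distinct $u,v\in[n]$ whenever $A(u)+A(v)\in U$. Call this sum the \emph{colour} of the edge. The resulting graph, together with the partition of its edges into colour classes, is a \emph{host}. Thus $\Sum(G)\le k$ if and only if $G$ is contained in a host. Each colour class is a matching, so a host has at most $kn/2$ edges.

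A host is determined by the $4$-pattern of $(A(1),\ldots,A(n))$ and one edge from each colour class. By Claim~\ref{cl:patterns}, the number of hosts is at most
\begin{equation}\label{eq:hosts}
(2n+1)^{12n}n^{2n}\le n^{15n}.
\end{equation}
We need a bound close to $n^n$, and we obtain it after deleting a few edges.

Fix $1\le L\le\sqrt n$. In a host $\Gamma$, repeatedly delete all edges at a non-isolated vertex of degree less than $n/L$, or all edges of a nonempty colour class of size less than $n/L$. Follow some fixed rule until neither step is possible, and call the remaining graph the \emph{core} $\Gamma^*$. Each vertex and each colour is treated at most once, so
\begin{equation}\label{eq:deleted}
|E(\Gamma)\setminus E(\Gamma^*)|\le\frac{2n^2}L\le\frac5L\binom n2 .
\end{equation}

\begin{claim}\label{cl:cores}
For large $n$, at most $n^n(L\ln n)^{3n}$ graphs on $[n]$ occur as cores.
\end{claim}

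\begin{proof}
Fix a host given by $A$ and $U$. Call a vertex or a colour \emph{active} if it appears on an edge of the core. Two distinct vertices are adjacent in the core exactly when both are active and their sum is an active colour.

Select each vertex and each element of $U$ independently with probability $\alpha:=\sqrt{2L\ln n/n}$. An active vertex $v$ lies on at least $n/L$ edges, whose colours and other endpoints are all distinct. With probability at least $1-e^{-\alpha^2n/L}=1-n^{-2}$, one of these edges has both its colour and its other endpoint selected. Likewise, an active colour class is a matching with at least $n/L$ edges. With probability at least $1-n^{-2}$, one of them has both endpoints selected. By Markov's inequality, at most $r:=\lceil4\alpha n\rceil$ objects are selected with probability at least $1/2$.

Hence there are group elements $g_1,\ldots,g_r$ such that every active vertex has a label of the form $g_i-g_j$, and every active colour has the form $g_i+g_j$. The core can be recovered from
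\begin{itemize}
\item the $6$-pattern of $(g_1,\ldots,g_r)$;
\item for each vertex, a pair $(i,j)$ representing its label, or a mark that it is inactive;
\item a set of at most $n$ pairs $(i,j)$ representing the active colours.
\end{itemize}
Here $r\le n^{0.76}$ and $n\le r^2\le33nL\ln n-1$. By Claim~\ref{cl:patterns}, the number of possibilities is at most
\[
(2r+1)^{22r}\,(r^2+1)^n\,(er^2/n)^n\le n^n(L\ln n)^{3n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Set $\theta:=n^{-2/d}e^{-400\xi/d}$ and $k:=\lfloor\theta(n-1)\rfloor$. Every host has at most $\theta\binom n2$ edges, and
\begin{equation}\label{eq:theta}
\theta^m=n^{-n}e^{-200\xi n}.
\end{equation}
Since $(n-1)/n\ge e^{-2/d}$ and $\xi>1$, it suffices to show that whp no host contains $\Gn$.

\medskip\noindent{\bf 1.} Suppose that $d\le(\ln n)^{0.8}$. By Theorem~\ref{th:known}, whp $\Gn$ has a spanning tree of depth at most $D=O(\ln n)$, rooted at the vertex $1$. We count the pairs $(T,\Gamma)$, where $T$ is such a tree and $\Gamma\supseteq T$ is a host.

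Translate the labels so that $A(1)=0$, and list $U$ as $g_1,\ldots,g_k$, with repetitions if necessary. Every label is an alternating sum of at most $D$ colours along a path in $T$. Hence $\Gamma$ is determined by $T$, the indices of the colours of its edges, and the $(2D+1)$-pattern of $(g_1,\ldots,g_k)$. As $k\le n\exp(-2(\ln n)^{0.2})$, there are $e^{O(k\ln^3n)}=e^{o(n)}$ patterns. So there are at most $n^{n-2}k^{n-1}e^{o(n)}$ pairs. For each of them,
$$
\Pp(T\subseteq\Hn\subseteq\Gamma)\le\Big(\frac d{n-1}\Big)^{n-1}\theta^{m-n+1}.
$$
By Claim~\ref{cl:transfer} and~\eqref{eq:theta}, the probability that $T\subseteq\Gn\subseteq\Gamma$ for some pair is at most $e^{o(n)}d^{4n}n^n\theta^m=e^{o(n)}d^{-196n}=o(1)$.

\medskip\noindent{\bf 2.} Suppose that $d>(\ln n)^{0.8}$ and $\xi\ge(\ln n)/10$. By Claim~\ref{cl:transfer}, \eqref{eq:hit}, \eqref{eq:hosts}, and~\eqref{eq:theta}, some host contains $\Gn$ with probability at most $d^{3n}n^{15n}\theta^m\le n^{-3n}$.

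\medskip\noindent{\bf 3.} Suppose that $d>(\ln n)^{0.8}$ and $\xi<(\ln n)/10$. Then $\ln d\le\xi^2/\ln n<\xi/10$, and $\xi\ge(\ln n)/\sqrt d$. Put
$$
L:=e^\xi\le n^{0.1},\qquad j:=\lceil40n(\ln n)/\xi\rceil .
$$
We have $400n\le j\le41n(\ln n)/\xi\le41n\sqrt d\le m$. In particular, $\binom mj\le(em/j)^j\le(d/5)^j$.

First, by Claim~\ref{cl:transfer}, \eqref{eq:hit}, \eqref{eq:hosts}, and~\eqref{eq:deleted}, the probability that $\Gn$ has at least $j$ edges in $E(\Gamma)\setminus E(\Gamma^*)$ for some host $\Gamma$ is at most
$$
n^{18n}(d/L)^j\le n^{18n}e^{-\xi j/2}\le n^{-2n}.
$$
Second, the definition of $\xi$ gives
$$
j\ln\frac d\theta\le j\Big(\frac{2\xi^2}{\ln n}+\frac{400\xi}d\Big)\le82\xi n+O\Big(\frac{\xi n}{\sqrt d}\Big)\le83\xi n .
$$
As $\xi\ge\ln\ln n$, Claim~\ref{cl:cores} bounds the number of cores by $n^ne^{6\xi n}$. So the probability that $\Gn$ has at least $m-j$ edges in some core is at most
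$$
d^{3n}\cdot n^ne^{6\xi n}\cdot\binom mj\theta^{m-j}\le e^{(3+6+83-200)\xi n}=o(1).
$$
If a host contains $\Gn$, then one of these two events occurs. The theorem follows.\qed

\section{Proof of Theorem~\ref{th:det}}\label{sc:det}

Put $R:=1300d^{13}$, and note that $R^{2/d}$ is bounded by an absolute constant. If $n<2^dR$, then $n^{2/d}=O(1)$, and we may take $t=\lceil\log n\rceil$ and $U=\Z_2^t$. Otherwise let $q\ge1$ be the largest integer with $2^{qd}\le n/R$, and let $t:=\lceil\log n\rceil+1$. Then
\begin{equation}\label{eq:q}
2n\le2^t\le4n,\qquad4^{-q}\le4(R/n)^{2/d}=O(n^{-2/d}).
\end{equation}

\subsection{The set of sums}

We index the first $qd$ coordinates of $\Z_2^t$ by $[q]\times[d]$, so that $(j,a)$ is coordinate number $(j-1)d+a$. For $i\ge1$, let
$$
J(i):=\max\{0,\lfloor i/2\rfloor-12\}.
$$
For distinct $a,a'\in[d]$ and for $i\in[q]$, define the sets of coordinates
$$
I_0(a,a'):=[q]\times\{a,a'\},\qquad
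I_i(a,a'):=\big(([q]\setminus\{i\})\times\{a,a'\}\big)\cup\big([J(i)]\times[d]\big).
$$
Let $U$ consist of the vectors that vanish identically on at least one of these sets. For $i\in[q]$, since $J(i)<i$ and $d\ge3$,
$$
|I_i(a,a')|=2(q-1)+(d-2)J(i)\ge2q-2+J(i).
$$
Also $\sum_{i\ge1}2^{-J(i)}=27$. By~\eqref{eq:q},
$$
|U|\le\binom d2\,2^t\,4^{-q}(1+4\cdot27)=O(d^2n^{1-2/d}).
$$

\subsection{The embedding}

Fix a graph $G$ of maximum degree at most $d$ on an $n$-element set $V$, and take $G_a,\pi_a$ from Theorem~\ref{th:AC}. We first decide where to cut the orders $\pi_a$.

For each $a\in[d]$, split $V$ into sets of $14$ consecutive vertices in the order $\pi_a$, called \emph{$a$-blocks}. For each $i\in[q]$, group the $a$-blocks into \emph{$(i,a)$-runs} of $d^{i+12}$ consecutive blocks. An incomplete last block or run is ignored. We shall choose one block from every run. The block chosen from an $(i,a)$-run is called a \emph{gate} of \emph{level} $i$ and \emph{direction} $a$.

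\begin{lemma}\label{lm:gates}
The gates can be chosen so that the following holds. If $X,X'$ are the gates of two different runs and have levels $i,i'$, then
\begin{equation}\label{eq:far}
|\pi_b(u)-\pi_b(u')|>28d^{\min\{i,i'\}/2}\qquad\text{for all }u\in X,\ u'\in X',\ b\in[d].
\end{equation}
In particular, the gates of different runs are disjoint.
\end{lemma}

\begin{proof}
Choose the gates uniformly and independently. For each pair of runs, consider the bad event that~\eqref{eq:far} fails. Fix a run and condition on its gate $X$. For a given $i'$, at most $14d(56d^{i'/2}+1)\le800d^{1+i'/2}$ vertices are within distance $28d^{i'/2}$ of $X$ in one of the $d$ orders. For a given $a'$, they meet at most that many $a'$-blocks. A block in another $(i',a')$-run is the gate of that run with probability $d^{-i'-12}$. So the probabilities of the bad events involving our run add up to at most
$$
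d\sum_{i'\ge1}800d^{1+i'/2}d^{-i'-12}\le1600d^{-10}<\frac18 .
$$
A bad event is mutually independent of those sharing no run with it, and the others have total probability less than $1/4$. The Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}, with weight $2\Pp(\mathcal B)$ for each bad event $\mathcal B$, shows that all bad events can be avoided.
\end{proof}

Fix such gates. For each $(j,b)\in[q]\times[d]$ we define a partition $\mathcal P_{j,b}$ of $V$ in two steps.
\begin{enumerate}
\item Cut the order $\pi_b$ in the middle of every gate of level $j$ and direction $b$. This gives segments of at most $28d^{j+12}$ vertices.
\item For every gate, of any direction, whose level $i$ satisfies $J(i)\ge j$, merge all segments that meet it.
\end{enumerate}
The gates in the second step have $i/2\ge j+12$. By~\eqref{eq:far}, no segment meets two of them. Thus each part of $\mathcal P_{j,b}$ is a union of at most $14$ segments, and has at most $s_j:=392d^{j+12}$ vertices.

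The next lemma uses the halving argument of~\cite{ADJMNS}.

\begin{lemma}\label{lm:balance}
There is an injection $A:V\to\Z_2^t$ whose coordinate $(j,b)$ is constant on each part of $\mathcal P_{j,b}$, for all $(j,b)\in[q]\times[d]$.
\end{lemma}

\begin{proof}
We define the coordinates numbered $qd,qd-1,\ldots,1$, in this order. At any stage, a \emph{fibre} is a maximal set of vertices that agree in all coordinates defined so far. To define coordinate $(j,b)$, associate with each part $P\in\mathcal P_{j,b}$ the vector $(|P\cap F|)_F$, indexed by the current fibres. Its $\ell_1$-norm is $|P|\le s_j$. Give the value $1$ to the parts selected by Theorem~\ref{th:BF}, and $0$ to the others. Then every fibre $F$ splits into sets of size at most $|F|/2+s_j$.

The error made at coordinate number $\ell$ is subsequently halved $\ell-1$ times. Since $d2^{-d}\le3/8$, each final fibre has size at most
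$$
\frac n{2^{qd}}+\sum_{j=1}^q\sum_{b=1}^d\frac{s_j}{2^{(j-1)d+b-1}}
\le\frac n{2^{qd}}+784d^{13}\sum_{j\ge0}\Big(\frac38\Big)^j
\le\frac n{2^{qd}}+R\le\frac{2n}{2^{qd}}\le2^{t-qd}.
$$
The last $t-qd$ coordinates can therefore distinguish the vertices within each fibre.
\end{proof}

It remains to check that all edge sums of $A$ lie in $U$. Let $\{u,v\}$ be an edge of both $G_a$ and $G_{a'}$, where $a\ne a'$, and put $x:=A(u)+A(v)$. Suppose that $x$ is nonzero in a coordinate $(j,b)$ with $b\in\{a,a'\}$. Then $u$ and $v$ lie in different parts of $\mathcal P_{j,b}$, so they are on opposite sides of the middle of a gate of level $j$ and direction $b$. As $|\pi_b(u)-\pi_b(v)|\le7$, both belong to this gate.

Hence, if no gate contains both $u$ and $v$, then $x$ vanishes on $I_0(a,a')$. Otherwise exactly one gate contains both; let $i$ be its level. By the preceding paragraph, $x$ vanishes on $([q]\setminus\{i\})\times\{a,a'\}$. By the merging step, $u$ and $v$ share a part of $\mathcal P_{j,b}$ for all $j\le J(i)$ and $b\in[d]$. So $x$ vanishes on $I_i(a,a')$. In both cases $x\in U$, which proves Theorem~\ref{th:det}.\qed

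\begin{remark}
For even $d$, the factor $d^2$ can be replaced by $d$. By Petersen's theorem, $G$ splits into $d/2$ graphs of maximum degree at most $2$. Each has a vertex order in which all edges have length at most $2$. If we use each of them twice in place of Theorem~\ref{th:AC}, then only $d/2$ pairs $\{a,a'\}$ are needed in the definition of $U$.
\end{remark}

\section{Upper bound for random regular graphs}\label{sc:upper}

\begin{theorem}\label{th:upper}
Let $\varepsilon:=10^{-4}$. There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item If $10^4\le d\le n^\varepsilon$, then whp $\Sum_{\Z_n}(\Gn)\le(1+C/d)\,n^{1-2/d}$.
\item If $n^\varepsilon\le d\le n/2$, then whp $\Sum(\Gn)\le n-cn\ln n/d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the upper bounds on $\Sum(\Gn)$ in Theorem~\ref{th:main}]
For the first two items, use Theorem~\ref{th:det} when $d<10^4$, and part~1 when $10^4\le d\le n^\varepsilon$. When $d>n^\varepsilon$, use $\Sum(\Gn)\le n=(1+o(1))n^{1-2/d}$. For $\ln n\ll d\le n^\varepsilon$, part~1 gives
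$$
\Sum(\Gn)\le n\exp\Big(-\frac{2\ln n-C}d\Big)=n-(2+o(1))\frac{n\ln n}d .
$$
Together with part~2, this gives the last two items.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}, part 1}

We identify the vertex set with $\Z_n$, and put $\Lambda:=10^4$ and $\gamma:=n^{-0.01}$.

\paragraph{The Cayley sum-graph.}
There is a set $U\subseteq\Z_n$ whose density $p:=|U|/n$ satisfies
\begin{equation}\label{eq:U}
\Lambda/n\le p^{d/2}\le3\Lambda/n,\qquad|U\cap(U+x)|=p^2n+O(n^{0.51})\quad\text{for all }x\ne0.
\end{equation}
Indeed, include each element independently with probability $p_0:=(2\Lambda/n)^{2/d}$. By the bounded differences inequality, whp $|U|$ is within $n^{0.51}$ of $p_0n$, and each of the intersections has size within $n^{0.51}$ of $p_0^2n$. Then $p/p_0=1+O(n^{-0.48})$, and~\eqref{eq:U} follows. Fix such a set. Note that $p\ge n^{-2\varepsilon}$ and $1-p\ge1/d\ge n^{-\varepsilon}$.

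Let $Q$ be the symmetric matrix with entries $Q_{xy}:=\mathbf 1_U(x+y)-p$. Its rows sum to $0$. Define unit vectors $\psi_x$ by $\psi_x(y):=Q_{xy}/\sqrt{np(1-p)}$. By~\eqref{eq:U}, the off-diagonal entries of $Q^2$ are $O(n^{0.51})$, while its diagonal entries are at most $n$. Hence, writing $\|Q\|$ for the operator norm,
\begin{equation}\label{eq:psi}
\|Q\|\le n^{0.8},\qquad\|\psi_x\|_\infty\le n^{-0.499},\qquad|\langle\psi_x,\psi_y\rangle|\le n^{-0.4}\quad(x\ne y).
\end{equation}
The identity $(Q_{xy})^2=p(1-p)+(1-2p)Q_{xy}$ shows that, whenever $|X|,|Y|\ge\gamma n$,
\begin{equation}\label{eq:mix}
\sum_{x\in X,\,y\in Y}\psi_x(y)^2\le\frac{|X||Y|}n+\frac{\|Q\|\sqrt{|X||Y|}}{np(1-p)}\le\frac{2|X||Y|}n .
\end{equation}

\paragraph{Overlap with a permuted copy.}
For a permutation $\sigma$ of $\Z_n$ and a set $W\subseteq\Z_n$, let
$$
\rho^W_\sigma(v,x):=\sum_{u\in W}\psi_v(u)\psi_x(\sigma u),\qquad\rho_v:=\rho_\sigma^{\Z_n}(v,\sigma v).
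$$
We have $\rho_v\le1$ by Cauchy--Schwarz, and
\begin{equation}\label{eq:overlap}
|\{u:\ u+v\in U,\ \sigma u+\sigma v\in U\}|=np\big(p+(1-p)\rho_v\big).
\end{equation}
In the next three lemmas $\sigma$ is uniformly random.

\begin{lemma}\label{lm:lists}
Let $W,B\subseteq\Z_n$, and let $r_v\ge n^{-0.05}$ for $v\in B$. Then
$$
\Pp\big(\rho^W_\sigma(v,\sigma v)\ge r_v\text{ for all }v\in B\big)\le e^{\sqrt n}\prod_{v\in B}\frac{8e}{nr_v^2}.
$$
\end{lemma}

\begin{proof}
Let $s:=\lceil n^{1/4}\rceil$. For every permutation $\sigma$ there are $u_1,\ldots,u_s\in\Z_n$ such that
\begin{equation}\label{eq:sample}
\Big|\rho^W_\sigma(v,x)-\frac1s\sum_{i=1}^sn\mathbf 1_W(u_i)\psi_v(u_i)\psi_x(\sigma u_i)\Big|\le\frac{n^{-0.05}}4\qquad\text{for all }v,x.
\end{equation}
To see this, choose the $u_i$ uniformly and independently. Each summand has mean $\rho^W_\sigma(v,x)$ and absolute value at most $n^{0.002}$. By Hoeffding's inequality, \eqref{eq:sample} fails for a given pair $(v,x)$ with probability at most $2\exp(-n^{0.146}/32)<n^{-2}$.

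Fix such a sequence for each $\sigma$, and classify the permutations by $(u_i,\sigma u_i)_{i\le s}$. There are at most $n^{2s}\le e^{\sqrt n}$ classes. Take a class and a permutation $\tau$ in it. If $\sigma$ belongs to this class and to the event in the lemma, then~\eqref{eq:sample} for $\sigma$ and $\tau$ gives
$$
\sigma v\in L_v:=\{x:\ \rho^W_\tau(v,x)\ge r_v/2\}\qquad\text{for all }v\in B.
$$
Now $\rho_\tau^W(v,x)=\langle z,\psi_x\rangle$, where $z=(\mathbf 1_W\psi_v)\circ\tau^{-1}$ has Euclidean norm at most $1$. By~\eqref{eq:psi},
$$
\Big(\frac{r_v|L_v|}2\Big)^2\le\Big\|\sum_{x\in L_v}\psi_x\Big\|_2^2\le|L_v|+n^{-0.4}|L_v|^2,
$$
so $|L_v|\le8/r_v^2$. With $b=|B|$, we have $n(n-1)\cdots(n-b+1)\ge(n/e)^b$. Thus a random permutation sends every $v\in B$ into $L_v$ with probability at most $\prod_{v\in B}(e|L_v|/n)$. Summing over the classes finishes the proof.
\end{proof}

A second use of this lemma shows that the correlations $\rho_v$ are very unlikely to be large on average over a small set.

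\begin{lemma}\label{lm:average}
If $B\subseteq\Z_n$ has size $b\ge\gamma n$, then $\Pp\big(\sum_{v\in B}\rho_v>9b^2/n\big)\le n^{-3b}$.
\end{lemma}

\begin{proof}
We may assume $4b<n$, as otherwise the event is empty. Put $y_u:=\rho^B_\sigma(u,\sigma u)$. Since $Q$ is symmetric, $\sum_{v\in B}\rho_v=\sum_{u\in\Z_n}y_u$. Let $X$ consist of $4b$ elements $u$ with the largest values of $y_u$. Applying~\eqref{eq:mix} to $(X,B)$ and to $(\sigma X,\sigma B)$, we obtain
$$
\sum_{u\in X}y_u\le\frac12\sum_{u\in X,\,v\in B}\big(\psi_u(v)^2+\psi_{\sigma u}(\sigma v)^2\big)\le\frac{8b^2}n .
$$
On the event in question, some $u\notin X$ therefore has $y_u>b^2/n^2\ge\gamma^2$. Then $y_u\ge\gamma^2$ for all $u\in X$. By Lemma~\ref{lm:lists} and a union bound over $X$, the probability is at most
\[
\binom n{4b}e^{\sqrt n}\Big(\frac{8e}{n\gamma^4}\Big)^{4b}\le e^{\sqrt n}\Big(\frac{8e}{n\gamma^5}\Big)^{4b}\le n^{-3b}.\qedhere
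\]
\end{proof}

\begin{lemma}\label{lm:Phi}
Let $B(\sigma):=\{v:\rho_v\ge\gamma\}$ and $\Phi(\sigma):=\prod_{v\in B(\sigma)}(n\rho_v^4/\Lambda)$. Then $\E\Phi\le\exp(n^{0.991})$.
\end{lemma}

\begin{proof}
Write $b=|B(\sigma)|$, and note that $\Phi\le n^b$. The permutations with $b<\gamma n$ contribute at most $n^{\gamma n}$ to the expectation. By Lemma~\ref{lm:average}, those with $b\ge\gamma n$ and $\sum_{v\in B(\sigma)}\rho_v>9b^2/n$ contribute at most $\sum_{b\ge1}\binom nbn^bn^{-3b}\le1$.

For the remaining permutations, the AM--GM inequality gives $\prod_{v\in B(\sigma)}\rho_v\le(9b/n)^b$. For $v\in B(\sigma)$, let $r_v$ be the power of $1/2$ with $r_v\le\rho_v<2r_v$. Then $\gamma/2\le r_v\le1$ and
$$
\Phi\le\Big(\frac{9b}n\Big)^b\prod_{v\in B(\sigma)}\frac{8nr_v^3}\Lambda .
$$
Sum over the possible sets $B(\sigma)$ and values $r_v$, and apply Lemma~\ref{lm:lists} with $W=\Z_n$. The contribution is at most
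$$
e^{\sqrt n}\sum_{b=1}^n\binom nb\Big(\frac{9b}n\Big)^b\bigg(\sum_{r\in\{1,\frac12,\frac14,\ldots\}}\frac{64er}\Lambda\bigg)^b
\le e^{\sqrt n}\sum_{b=1}^n\Big(\frac{1152e^2}\Lambda\Big)^b\le ne^{\sqrt n}.
$$
The three contributions add up to less than $\exp(n^{0.991})$.
\end{proof}

\paragraph{The first moment.}
Consider the pairing model on $M:=dn$ points. Generate the pairs one at a time, each uniformly among the pairs of unmatched points. Let $h:=\lceil n^{0.9}\rceil$. The first $m-h$ pairs form a uniformly random matching $\mathbf M$ of that size. Call a permutation $\sigma$ \emph{good} if $\sigma u+\sigma v\in U$ whenever a pair of $\mathbf M$ joins a point over $u$ to a point over $v$; here $u=v$ is allowed. Let $Z$ be the number of good permutations. By symmetry,
\begin{equation}\label{eq:ratio}
\frac{\E Z^2}{(\E Z)^2}=\frac1{n!}\sum_\sigma\frac{\Pp(\mathrm{id}\text{ and }\sigma\text{ are good})}{\Pp(\mathrm{id}\text{ is good})^2}.
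\end{equation}

Before any of the first $m-h$ steps, let $w_v\le d$ be the number of unmatched points over $v$, and let $N:=\sum_vw_v\ge2h$. The next pair lies over vertices whose sum is in $U$ with probability at least
$$
\frac{pN^2+w^{\sf T}Qw-N}{N^2}\ge p-\frac{n^{0.8}d+1}N\ge p(1-n^{-0.09}).
$$
Consequently,
\begin{equation}\label{eq:first}
\Pp(\mathrm{id}\text{ is good})\ge p^m\exp(-n^{0.92}).
\end{equation}

\paragraph{The second moment.}
Fix $\sigma$. Join two points, lying over $u$ and $v$, if both $u+v$ and $\sigma u+\sigma v$ belong to $U$. Then $\mathrm{id}$ and $\sigma$ are both good exactly when this graph contains $\mathbf M$. By~\eqref{eq:overlap}, a point over $v$ has degree at most
$$
\Delta_v:=Mp\big(p+(1-p)\max\{\rho_v,\gamma\}\big)\in[Mp^2,M].
$$
The sequence $(\Delta!)^{1/\Delta}$ is increasing and is at most $(\Delta/e)(e\Delta)^{1/\Delta}$. Choose the $2h$ uncovered points and apply the Kahn--Lov\'asz bound to the rest. It follows that our graph has at most
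$$
M^{2h}\exp\big(O(p^{-2}\ln n)\big)\prod_v(\Delta_v/e)^{d/2}
$$
matchings of size $m-h$. The complete graph on the points has at least $(M-1)!!/M^h\ge(M/e)^m/M^h$ such matchings. With $g(r):=(p+(1-p)r)^{d/2}$, we get
\begin{equation}\label{eq:second}
\Pp(\mathrm{id}\text{ and }\sigma\text{ are good})\le\exp(n^{0.91})\,p^{2m}\prod_v\frac{g(\max\{\rho_v,\gamma\})}{p^{d/2}}.
\end{equation}

For $v\notin B(\sigma)$, the factor in this product is
$$
g(\gamma)/p^{d/2}\le(1+\gamma/p)^{d/2}\le\exp(n^{-0.009}).
$$
In particular $g(\gamma)\le6\Lambda/n\le\gamma^4$. Also $g(1)=1$, and $\ln g(e^s)$ is a convex function of $s$. Hence $g(r)\le r^4$ for all $r\in[\gamma,1]$. By~\eqref{eq:U}, the factor of any $v\in B(\sigma)$ is thus at most $n\rho_v^4/\Lambda$. So the product in~\eqref{eq:second} is at most $\exp(n^{0.991})\Phi(\sigma)$. Combining~\eqref{eq:ratio}--\eqref{eq:second} with Lemma~\ref{lm:Phi} gives
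\begin{equation}\label{eq:weak}
\Pp(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\exp(-n^{0.992}).
\end{equation}

\paragraph{Amplification.}
Let $X$ be the minimum, over all permutations $\sigma$, of the number of distinct sums $\sigma u+\sigma v$ along the $m$ pairs of the pairing. A switching changes $X$ by at most $2$. By Theorem~\ref{th:pairing},
$$
\Pp\big(|X-\E X|\ge n^{0.997}\big)\le2\exp(-n^{0.993}).
$$
If $Z>0$, then $X\le pn+h$. Comparison with~\eqref{eq:weak} forces $\E X\le pn+h+n^{0.997}$. Therefore $X\le pn+3n^{0.997}$ with probability at least $1-2\exp(-n^{0.993})$. The multigraph is simple with probability $e^{-O(d^2)}$, so this bound holds whp also after conditioning on simplicity. Finally, $3n^{0.997}\le n^{1-2/d}/d$ in our range of $d$. Thus whp
$$
\Sum_{\Z_n}(\Gn)\le\big((3\Lambda)^{2/d}+1/d\big)n^{1-2/d}=(1+O(1/d))\,n^{1-2/d},
$$
which proves part~1.\qed

\subsection{Proof of Theorem~\ref{th:upper}, part 2}

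Let $N:=\lceil n/2\rceil$ and $\ell:=\lfloor\varepsilon n\ln n/(4d)\rfloor$. Then $\ell\to\infty$ and $\ell\le n^{1-\varepsilon}\ln n$. Since $\Sum$ is monotone under taking subgraphs, Theorem~\ref{th:known} lets us work with $\mathcal G(2N,1.1d/n)$. We show that whp this graph has a bijective labelling by $\Z_2\times\Z_N$ that avoids the edge sums $(1,1),\ldots,(1,\ell)$. This gives $\Sum(\Gn)\le n+1-\ell$, as required.

Label the first $N$ vertices by the elements $(0,x)$ in a fixed way. Say that one of the other vertices \emph{fits} $z\in\Z_N$ if it has no neighbour in the window $\{(0,i-z):i\in[\ell]\}$. This has probability
$$
(1-1.1d/n)^\ell\ge e^{-2d\ell/n}\ge n^{-\varepsilon/2}.
$$
It is enough to match the unlabelled vertices bijectively to elements $z$ that they fit, and to give them the labels $(1,z)$.

If this is impossible, Hall's theorem gives a nonempty set $Y$ of unlabelled vertices and a nonempty set $P\subseteq\Z_N$ such that $|Y|+|P|=N+1$ and no vertex of $Y$ fits an element of $P$. At least $|P|/(2\ell)$ elements of $P$ have pairwise disjoint windows. The fitting events for these elements and the vertices of $Y$ are independent. Put $a:=\min\{|Y|,|P|\}$; then $|Y||P|\ge an/4$, and each value of $a$ arises from at most $2n^{2a}$ pairs $(Y,P)$. So the probability of failure is at most
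$$
\sum_{a\ge1}2n^{2a}\exp\Big(-\frac{an^{1-\varepsilon/2}}{8\ell}\Big)\le\sum_{a\ge1}2n^{2a}\exp\Big(-\frac{an^{\varepsilon/2}}{8\ln n}\Big)=o(1).
$$
This proves part~2, and with it Theorem~\ref{th:main}.\qed

\section{Discussions}\label{sc:disc}

Reading the elements of $\Z_n$ as the integers $0,\ldots,n-1$ at most doubles the number of edge sums. So Theorems~\ref{th:lower} and~\ref{th:upper} also give $\Sum_\Z(\Gn)=\Theta(n^{1-2/d})$ whp for every $d\ge10^4$. For smaller $d$ our upper bound relies on $2$-torsion, and we do not know whether it holds over the integers.

For fixed $d$, we have not shown that $\Sum(\Gn)/n^{1-2/d}$ converges. Our bounds place this ratio between $1-O(\ln d/d)$ and $1+O(1/d)$. For $d=n^{\Omega(1)}$ with $d\le n/2$, we have found the order of $n-\Sum(\Gn)$ but not its leading constant.

Finally, random regular graphs maximise $\Sum(G)$ among graphs of maximum degree $d$, up to a constant factor, both for bounded $d$ and for $d=\Omega(\ln n)$. In between, our bounds leave a factor of order $\min\{d^2,n^{2/d}\}$. Is $\Sum(G)=O(n^{1-2/d})$, with an absolute constant, for all graphs of maximum degree $d\ge3$?

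\end{document}
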